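\documentclass[10pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\wh}{\widehat}

\title[Spectral summability for the quartic oscillator]
{An elementary proof of spectral summability \\ for the quartic oscillator of the Engel group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bahouri, Barilari, Gallagher and L\'eautaud proved by semiclassical analysis that the eigenvalues $\sE_m(\mu)$ of the quartic oscillator $-\frac{d^2}{d\theta^2}+(\frac{\theta^2}{2}-\mu)^2$ satisfy $\sum_m\int_\R \sE_m(\mu)^{-\gamma}d\mu<\infty$ exactly when $\gamma>2$. This gives an integration formula on the frequency set of the Engel group.

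We give a one-page proof of this equivalence, with no asymptotic analysis and no splitting into regimes. Convergence comes from the bound $\sE_m(\mu)\geq c\,(m+1)(1+\mu^2)^{1/4}$, which holds for all $m$ and $\mu$ and follows from the Cauchy--Schwarz inequality. Divergence comes from one test function.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The Engel group}
Fourier analysis on the Heisenberg group rests on the harmonic oscillator, whose spectrum is explicit. This advantage is lost in step~$3$, already for the smallest Carnot group of that step, the Engel group~$G$. In suitable coordinates $G$ is $\R^4$, its Haar measure is the Lebesgue measure $dx$, and its sublaplacian is
\[
\Delta_G=X_1^2+X_2^2,\qquad X_1=\partial_{x_1},\qquad X_2=\partial_{x_2}+x_1\partial_{x_3}+\frac{x_1^2}{2}\partial_{x_4}.
\]
This operator is essentially selfadjoint on $C_c^\infty(G)$ (see \cite[Proposition~4.1.15]{FR}), and we denote its closure by the same symbol.

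\subsection{Spectral analysis of the sublaplacian}
On $G$, the harmonic oscillator is replaced by the family
\[
\sP_\mu=-\frac{d^2}{d\theta^2}+\Big(\frac{\theta^2}{2}-\mu\Big)^2,\qquad \mu\in\R,
\]
acting on $\{u\in L^2(\R):\sP_\mu u\in L^2(\R)\}$. This family also occurs in the study of hypoelliptic operators \cite{PR} and of vanishing magnetic fields \cite{Mon}; see \cite{HL} for more on its history. We write $0<\sE_0(\mu)<\sE_1(\mu)<\cdots$ for its eigenvalues, with $\N=\{0,1,\dots\}$, and we set
\[
\cI_\gamma=\sum_{m\in\N}\int_\R\frac{d\mu}{\sE_m(\mu)^\gamma},\qquad \gamma\in\R .
\]
Following Bahouri, Barilari, Gallagher and L\'eautaud \cite{BBGL}, we call $\wh G=\N\times\N\times\R\times\R^*$ the frequency set. Its points are written $\wh x=(n,m,\nu,\lambda)$, and $d\wh x$ is the product of the counting measure on $\N^2$ with $d\nu\,d\lambda$. Put
\[
a(\wh x)=E_m(\nu,\lambda)=|\lambda|^{2/3}\,\sE_m\big(\nu|\lambda|^{-4/3}\big).
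\]
The role of these objects is explained by the following statement, which is \cite[Theorem~1.2]{BBGL}.

\begin{theorem}\label{t:diag}
Let $M_a$ be the operator of multiplication by $a$. There is a unitary map $U:L^2(G,dx)\to L^2(\wh G,d\wh x)$ with $UD(-\Delta_G)=D(M_a)$ and $U(-\Delta_G)U^*=M_a$.
\end{theorem}

Our main subject is \cite[Theorem~1.3]{BBGL}, on which the kernel estimates and functional inequalities of that paper depend. Below, $\delta_{n,m}$ is the Kronecker symbol.

\begin{theorem}\label{t:main}
One has
\begin{equation}\label{e:sum}
\cI_\gamma<\infty\quad\Longleftrightarrow\quad\gamma>2 .
\end{equation}
Furthermore, if $F:\R_+\to\R$ is measurable, then $F\circ a\in L^1(\wh G,\delta_{n,m}d\wh x)$ if and only if $F\in L^1(\R_+,r^{5/2}dr)$, and in that case
\begin{equation}\label{e:formula}
\int_{\wh G}F(a(\wh x))\,\delta_{n,m}\,d\wh x=3\,\cI_{7/2}\int_0^\infty r^{5/2}F(r)\,dr .
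\end{equation}
\end{theorem}

The difficulty lies in \eqref{e:sum}; the rest is a change of variables. In \cite[Section~2]{BBGL}, the pairs $(m,\mu)$ are divided into three semiclassical regimes, and the double well regime is divided again into three energy windows. These are treated with Weyl's law, the Bohr--Sommerfeld rules of Helffer and Robert \cite{HR}, and the harmonic approximation of Helffer and Sj\"ostrand \cite{HS}. We replace all of this by two inequalities.

\begin{proposition}\label{p:bounds}
With $c=9^{-4/3}$, one has
\begin{align}
\sE_m(\mu)&\geq c\,(m+1)\,(1+\mu^2)^{1/4} &&\text{for all } m\in\N,\ \mu\in\R, \label{e:lower}\\
\sE_0(\mu)&\leq 7\sqrt\mu &&\text{for all } \mu\geq1. \label{e:upper}
\end{align}
\end{proposition}

The right-hand side of \eqref{e:lower} is a product, so the sum in $m$ and the integral in $\mu$ separate. To prove \eqref{e:lower}, we observe that the first $m+1$ eigenfunctions have a density of total mass $m+1$. The kinetic energy limits the height of this density and the potential energy limits its spread. The shape of the potential then enters only through one explicit integral.

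The bound on the height is not new: it is the device used by Eden and Foias \cite{EF} in their proof of the one-dimensional Lieb--Thirring inequality. Eigenvalue counts that are uniform over a class of potentials are also a classical subject. They go back at least to Fefferman and Phong \cite{Fef}; see \cite{LMN} for representations of nilpotent groups and \cite{BFS} for a recent account. Those results are much more general than what is needed here, and we use none of them. For the quartic family itself, Han and Yang \cite[Lemma~3.1]{HY} deduce from the Golden--Thompson inequality that $\sum_m(1+\sE_m(\mu))^{-M}$ is bounded in $\mu$ when $M>3/4$. That bound has no decay in $\mu$, and they quote \eqref{e:sum} from \cite{BBGL}. The contribution of this note is the reduction of \eqref{e:sum} to Proposition~\ref{p:bounds}, together with a direct proof of the latter. We do not recover the exact eigenvalue asymptotics of \cite{BBGL}, which are used there to describe the completion of~$\wh G$.

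\subsection{Layout}
Section~\ref{s:sum} proves Proposition~\ref{p:bounds} and \eqref{e:sum}. The proof of Theorem~\ref{t:main} ends in Paragraph~\ref{s:formula}. Paragraph~\ref{s:diag}, which is not needed for Theorem~\ref{t:main}, derives Theorem~\ref{t:diag} from the Euclidean Plancherel theorem. No result of \cite{BBGL} is used in the proofs.

\section{Summability of the eigenvalues of $\sP_\mu$}\label{s:sum}

We write $\|\cdot\|$ for the norm of $L^2(\R)$ and $W_\mu(\theta)=\theta^2/2-\mu$. We use the following textbook facts, which hold for any continuous nonnegative potential tending to $+\infty$ (see \cite[Chapter~2]{BS} and \cite[Chapter~XIII]{RS}). The operator $\sP_\mu$ is selfadjoint, and its quadratic form is
\[
q_\mu(u)=\|u'\|^2+\|W_\mu u\|^2,\qquad u\in H^1(\R),\quad W_\mu u\in L^2(\R).
\]
Its eigenvalues are simple and are given by the min-max principle, and $L^2(\R)$ has an orthonormal basis of real eigenfunctions $(\varphi_m^\mu)_{m\in\N}$.

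The eigenvalues are positive because $q_\mu(u)>0$ for $u\neq0$. The form domain does not depend on $\mu$, and $|q_\mu(u)^{1/2}-q_{\mu'}(u)^{1/2}|\leq|\mu-\mu'|\,\|u\|$. So each $\sE_m$ is continuous by min-max, and $\cI_\gamma$ is well defined in $(0,+\infty]$.

\subsection{The lower bound}

\begin{proof}[Proof of \eqref{e:lower}]
Fix $m$ and $\mu$, and write $E=\sE_m(\mu)$, $W=W_\mu$ and $\varphi_k=\varphi_k^\mu$. Every $u$ in the span of $\varphi_0,\dots,\varphi_m$ satisfies $\|u'\|^2+\|Wu\|^2\leq E\|u\|^2$. We claim that the density $\rho=\varphi_0^2+\dots+\varphi_m^2$ satisfies
\begin{equation}\label{e:rho}
\int_\R\rho=m+1,\qquad \int_\R W^2\rho\leq(m+1)E,\qquad \rho\leq\sqrt E .
\end{equation}
The first two properties follow by summing $\|\varphi_k\|^2=1$ and $\|W\varphi_k\|^2\leq E$ over $k$. For the third, fix $t\in\R$ and take $u=\sum_{k=0}^m\varphi_k(t)\varphi_k$, so that $u(t)=\|u\|^2=\rho(t)$. Then
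\[
\rho(t)^2=u(t)^2=\int_{-\infty}^t uu'-\int_t^{\infty}uu'\leq\|u\|\,\|u'\|\leq\sqrt E\,\|u\|^2=\sqrt E\,\rho(t),
\]
which proves the claim. By \eqref{e:rho} and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
(m+1)^2\leq\Big(\int_\R(E+W^2)\rho\Big)\Big(\int_\R\frac{\rho}{E+W^2}\Big)\leq2(m+1)E\int_\R\frac{\sqrt E\,d\theta}{E+W^2}.
\end{equation}
To compute the last integral, recall that $\int_\R(\theta^2/2+z)^{-1}d\theta=\pi\sqrt2\,z^{-1/2}$ for $z\in\C\setminus(-\infty,0]$, with the principal square root. Taking $z=-\mu-i\sqrt E$, we find
\[
\int_\R\frac{\sqrt E\,d\theta}{E+W^2}=\operatorname{Im}\int_\R\frac{d\theta}{\theta^2/2+z}\leq\frac{\pi\sqrt2}{|z|^{1/2}}=\frac{\pi\sqrt2}{(\mu^2+E)^{1/4}}.
\]
Since $2\pi\sqrt2<9$, inequality \eqref{e:CS} becomes
\begin{equation}\label{e:key}
9E\geq(m+1)(\mu^2+E)^{1/4}.
\end{equation}
In particular $9E\geq E^{1/4}$, that is, $E\geq c$. As $c\le 1$, it follows that $\mu^2+E\geq c\,(1+\mu^2)$. Inserting this in \eqref{e:key} gives \eqref{e:lower}, because $c^{1/4}/9=c$.
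\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of \eqref{e:upper}]
Let $\mu\geq1$ and $\ell=\mu^{-1/4}$. Define $u(\sqrt{2\mu}+t)=\cos\frac{\pi t}{2\ell}$ for $|t|\leq\ell$, and $u=0$ elsewhere. Then $\|u'\|^2=\frac{\pi^2}{4}\sqrt\mu\,\|u\|^2$, and on the support of $u$,
\[
|W_\mu(\sqrt{2\mu}+t)|=\Big|\sqrt{2\mu}\,t+\frac{t^2}{2}\Big|\leq\sqrt2\,\mu^{1/4}+\frac12\leq2\mu^{1/4}.
\]
Hence $\sE_0(\mu)\leq q_\mu(u)/\|u\|^2\leq(\frac{\pi^2}{4}+4)\sqrt\mu\leq7\sqrt\mu$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of \eqref{e:sum}]
If $\gamma>2$, then \eqref{e:lower} gives
\[
\cI_\gamma\leq c^{-\gamma}\sum_{m\in\N}\frac1{(m+1)^{\gamma}}\int_\R\frac{d\mu}{(1+\mu^2)^{\gamma/4}}<\infty .
\]
If $\gamma\leq2$, then $\sE_0\geq c$ and \eqref{e:upper} give
\[
\cI_\gamma\geq\int_1^\infty\frac{\sE_0(\mu)^{2-\gamma}}{\sE_0(\mu)^{2}}\,d\mu\geq\frac{c^{2-\gamma}}{49}\int_1^\infty\frac{d\mu}{\mu}=\infty. \qedhere
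\]
\end{proof}

\section{The frequency set: proof of Theorems~\ref{t:diag} and~\ref{t:main}}

\subsection{End of the proof of Theorem~\ref{t:main}}\label{s:formula}
This step is the same computation as in \cite{BBGL}. Let $F\geq0$ be a Borel function. Since $a$ is even in $\lambda$, we may restrict to $\lambda>0$ at the cost of a factor~$2$. We substitute $\nu=\lambda^{4/3}\mu$ at fixed $\lambda$, and then $r=\lambda^{2/3}\sE_m(\mu)$ at fixed $\mu$, for which $\lambda^{4/3}d\lambda=\frac32\sE_m(\mu)^{-7/2}r^{5/2}dr$. By Tonelli's theorem,
\[
\int_{\wh G}F(a(\wh x))\,\delta_{n,m}\,d\wh x
=2\sum_{m\in\N}\int_\R\int_0^\infty F\big(\lambda^{2/3}\sE_m(\mu)\big)\lambda^{4/3}\,d\lambda\,d\mu
=3\,\cI_{7/2}\int_0^\infty r^{5/2}F(r)\,dr .
\]
In particular the preimage under $a$ of a null set is null, so the identity extends to Lebesgue measurable $F\geq0$. By \eqref{e:sum}, we have $0<\cI_{7/2}<\infty$. For real-valued $F$, the identity applied to $|F|$ therefore gives the integrability criterion. Applied to the positive and negative parts of $F$, it gives \eqref{e:formula}. \qed

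\subsection{Proof of Theorem~\ref{t:diag}}\label{s:diag}
We use the classical reduction by a partial Fourier transform; the same change of variables appears in \cite[Section~2.1]{HY}.

We first choose the eigenfunctions measurably. The potential is even and the eigenvalues are simple, so $\varphi_m^\mu$ is even or odd. By Sturm's oscillation theorem \cite[Chapter~2]{BS} it has exactly $m$ zeros, all simple, so it has the parity of $m$. We may thus take $\varphi_m^\mu=y/\|y\|$, where $y''=(W_\mu^2-\sE_m(\mu))y$ and $(y(0),y'(0))$ is $(1,0)$ for even $m$ and $(0,1)$ for odd $m$. Since $y$ is continuous in $(\mu,\theta)$, the function $\varphi_m^\mu(\theta)$ is jointly measurable. For $(\nu,\lambda)\in\R\times\R^*$ and $\mu=\nu|\lambda|^{-4/3}$, the functions $\psi_m^{\nu,\lambda}(\theta)=|\lambda|^{1/6}\varphi_m^\mu(|\lambda|^{1/3}\theta)$ form an orthonormal basis of $L^2(\R)$, and
\begin{equation}\label{e:scaled}
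P_{\nu,\lambda}\psi_m^{\nu,\lambda}=E_m(\nu,\lambda)\psi_m^{\nu,\lambda},\qquad\text{where}\quad P_{\nu,\lambda}=-\frac{d^2}{d\theta^2}+\Big(\frac{\lambda\theta^2}{2}-\frac\nu\lambda\Big)^2 .
\end{equation}

Let $\widetilde u(x_1,\xi)=(2\pi)^{-3/2}\int_{\R^3}u(x_1,x')e^{ix'\cdot\xi}dx'$ be the unitary Fourier transform in $x'=(x_2,x_3,x_4)$. It turns $-\Delta_G$ into $-\partial_{x_1}^2+(\xi_2+x_1\xi_3+x_1^2\xi_4/2)^2$. We complete the square by setting
\[
x_1=\theta-\eta,\qquad \xi_2=\frac{\lambda\eta^2}{2}-\frac\nu\lambda,\qquad \xi_3=\lambda\eta,\qquad \xi_4=\lambda ,
\]
so that $\xi_2+x_1\xi_3+x_1^2\xi_4/2=\lambda\theta^2/2-\nu/\lambda$. This is a diffeomorphism of $\R^3\times\R^*$ whose Jacobian has absolute value~$1$. Hence $Tu(\theta,\eta,\nu,\lambda)=\widetilde u(x_1,\xi)$ defines a unitary map $T:L^2(G)\to L^2(\R^3\times\R^*)$. For $u\in C_c^\infty(G)$, the function $Tu$ is smooth and compactly supported in $\theta$ when the other variables are fixed, and $T(-\Delta_Gu)=P_{\nu,\lambda}Tu$. Now define
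\[
Uu(n,m,\nu,\lambda)=\int_{\R^2}Tu(\theta,\eta,\nu,\lambda)\,\psi_m^{\nu,\lambda}(\theta)\,\psi_n^{\nu,\lambda}(\eta)\,d\theta\,d\eta .
\]
By Parseval's identity in $L^2(\R^2)$ and Fubini's theorem, $U:L^2(G)\to L^2(\wh G)$ is an isometry. For $g\in L^2(\R\times\R^*)$, it sends $T^{-1}\big(g(\nu,\lambda)\psi_m^{\nu,\lambda}(\theta)\psi_n^{\nu,\lambda}(\eta)\big)$ to the function equal to $g$ at the index $(n,m)$ and to $0$ at all other indices. Such functions span a dense subspace, so $U$ is unitary.

Finally, \eqref{e:scaled} and integration by parts in $\theta$ give $U(-\Delta_Gu)=a\,Uu$ for $u\in C_c^\infty(G)$. Thus $U^*M_aU$ is a selfadjoint extension of $-\Delta_G|_{C_c^\infty(G)}$. By essential selfadjointness it equals $-\Delta_G$, with equality of domains. \qed

\begin{remark}
Returning to the variable $x_1$ in the definition of $U$ gives, for $u\in C_c^\infty(G)$,
\[
Uu(\wh x)=(2\pi)^{-3/2}\int_G u(x)\,e^{i(\lambda x_4-\frac\nu\lambda x_2)}\int_\R e^{i\lambda(\eta x_3+\frac{\eta^2}{2}x_2)}\,\psi_m^{\nu,\lambda}(\eta+x_1)\,\psi_n^{\nu,\lambda}(\eta)\,d\eta\,dx .
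\]
Up to the factor $(2\pi)^{-3/2}$, this is the Fourier transform $\mathcal F$ constructed in \cite{BBGL}.
\end{remark}

\end{document}
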